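\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\begin{center}
{\LARGE{\bf Graded Coherent Algebras\\[2mm] Which Are Not Coherent}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph*{Introduction}

Let $k$ be a field and $A=\bigoplus_{n\geq 0}A_n$ a finitely generated graded
algebra with $A_0=k$. It is called left coherent if every finitely generated
left ideal is finitely presented, and left graded coherent if this is required
only of graded left ideals. The second property is the one used in
noncommutative projective geometry, since it makes the finitely presented
graded modules an abelian category. For the Noetherian property it is classical
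that the graded and the ungraded conditions agree. For coherence of such
algebras the question has, to our knowledge, remained open. The purpose of this
paper is to answer it in the negative over every field, by Koszul algebras of
global dimension three.

The paper is arranged as follows. In Section 1 we attach an algebra $A$ to a
quadratic algebra $B$ with two distinguished elements $c$ and $e$. We relate the
coherence of $A$ to the intersections $k[c]U\cap k[e]U$, where $U$ is a finite
dimensional subspace of a $B$-module. What is needed is a graded coherent $B$
for which these intersections are finite dimensional in all graded modules, but
not in all finitely presented ones (Theorem (1.5)).

In Section 2 we construct such a $B$ over an arbitrary field. The result is a
Koszul algebra of global dimension three, with $11$ generators and $12$
relations, which is left graded coherent and not left coherent (Theorem (2.2)).
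It follows that graded coherence is not preserved by adjoining a central
variable of degree one (Corollary (2.7)).

In Section 3 we assume that $k$ is not algebraic over a finite field, and take
for $B$ a quantum polynomial ring. This gives a Koszul domain of global
dimension three which is graded coherent on both sides and coherent on neither
(Theorem (3.2)).

The relation between the two notions is discussed in [Sm], [NS] and [ST].
Minamoto [M] proved that $R[X]$ is graded coherent whenever $R$ is a coherent
ring placed in degree zero, while Soublin [So] had found a coherent $R$ for which
$R[X]$ is not coherent. Sierra and Timmins [ST] record these as the only graded
coherent, non-coherent rings known to them, and propose a connected graded
candidate. In Soublin's example the failure comes from the non-Noetherian ring in
degree zero. For criteria for graded coherence see [Po], [Pi] and [G]. Relations
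which carry an annihilator along the powers of an element, as in (1.3) below,
occur already in the non-coherent algebras of [Po] and [Pi]. The algebra of
Section 2 is a homogeneous relative of the $2$-adic ring algebra of [LL]. The use
of a non-periodic orbit in Section 3 is in the spirit of [SZ].

\section*{Section 1}

\paragraph*{(1.1)} All algebras are connected graded and finitely generated.
Modules are left modules unless stated otherwise, and are graded only when we say
so. If $M$ is graded and bounded below, then $\Tor_i^A(k,M)$ is the space of
generators of the $i$th term of its minimal free resolution. We use three
standard facts.
\begin{enumerate}
\item[(1)] $A$ is left graded coherent if and only if $\Tor_2^A(k,M)$ is finite
dimensional for every finitely presented graded module $M$.
\item[(2)] Let $A$ be left graded coherent and let $M$ be graded and bounded
below. If $\Tor_1^A(k,M)$ is finite dimensional, then so is $\Tor_2^A(k,M)$.
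Indeed, such an $M$ is the direct sum of a finitely presented module and a free
module.
\item[(3)] If $A$ is left coherent, then $\Tor_2^A(k,M)$ is finite dimensional
for every finitely presented module $M$, graded or not.
\end{enumerate}

\paragraph*{(1.2)} Let $A=T(V_A)/(R_A)$ with $R_A\subseteq V_A\otimes V_A$. Put
$$R_A^{(i)}=\bigcap_{s+t=i-2}V_A^{\otimes s}\otimes R_A\otimes V_A^{\otimes t}.$$
If $A$ is Koszul, its global dimension is the largest $i$ with $R_A^{(i)}\neq0$,
and $\Tor^A_*(k,M)$ is the homology of the complex
$$\cdots\to R_A^{(3)}\otimes M\to R_A\otimes M\to V_A\otimes M\to M,$$
where $\partial(g_1\cdots g_i\otimes w)=g_1\cdots g_{i-1}\otimes g_iw$. There is
a symmetric complex for right modules.

We call $A$ a PBW algebra if its quadratic relations form a Gr\"obner basis for a
degree-lexicographic order. By [B1] this means that all overlaps of leading words
resolve. A PBW algebra is Koszul, and $\dim R_A^{(i)}$ is the number of words of
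length $i$ in which every two consecutive letters form a leading word ([Pr],
[PP, Chapter 4]).

\paragraph*{(1.3)} Let $B$ be a PBW algebra. Fix $c,\ell_1,\ldots,\ell_m\in B_1$
and put $e=\ell_m\cdots\ell_1$. Let $A$ be obtained from $B$ by adjoining
generators $a,p,r_1,\ldots,r_m,u,v$ of degree one, with the relations
$$ap=pc,\qquad ar_i=r_{i+1}\ell_i\quad(1\leq i\leq m),\qquad up=vr_1,$$
where $r_{m+1}=r_1$. In particular $a^mr_1=r_1e$.

Take $a$ and $u$ to be the two largest letters. The new leading words are $ap$,
$ar_i$ and $up$, and they occur in no overlap. Hence $A$ is a PBW algebra and
$R_A^{(i)}=R_B^{(i)}$ for $i\geq3$. Sending the new generators to zero gives a
retraction of $A$ onto $B$.

\paragraph*{(1.4)} Let $N$ be a graded vector space with operators $c$ and $e$ of
degrees $1$ and $m$. We call $N$ {\it separated} if $k[c]U\cap k[e]U$ is finite
dimensional for every finite dimensional graded subspace $U$. Consider the
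following conditions.
\begin{enumerate}
\item[(C1)] $B$ is left graded coherent.
\item[(C2)] Every graded $B$-module is separated.
\item[(C3)] There is a finitely generated left ideal $I$ of $B$ such that
$k[c]w\cap k[e]w$ is infinite dimensional, where $w=1+I\in B/I$.
\end{enumerate}

\paragraph*{Theorem (1.5)} {\it Assume {\rm(C1)}, {\rm(C2)} and {\rm(C3)}. Then
$A$ is left graded coherent and is not left coherent. If $B$ is right graded
coherent, so is $A$.}

\medskip
The proof rests on a computation of $\Tor_2$. For an $A$-module $M$ define
$\Phi:M^{m+1}\to M$ and $\alpha:M^{m+1}\to M^{m+1}$ by
\begin{align*}
\Phi(w_0,\ldots,w_m)&=pw_0+r_1w_1+\cdots+r_mw_m,\\
\alpha(w_0,\ldots,w_m)&=(cw_0,\ \ell_mw_m,\ \ell_1w_1,\ldots,\ell_{m-1}w_{m-1}).
\end{align*}
The relations give $a\Phi=\Phi\alpha$. So $K=\ker\Phi$ is a $k[\alpha]$-module.

\paragraph*{Lemma (1.6)} {\it For every $A$-module $M$,
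$$\Tor_2^A(k,M)\cong\Tor_2^B(k,M)\oplus\ker(\alpha|_K)\oplus
\{w\in M\mid pw=r_1w=0\}.$$
Both $\Tor_1^B(k,M)$ and $K/\alpha K$ embed in $\Tor_1^A(k,M)$.}

\paragraph*{Proof} Divide the relations of $A$ into three blocks: those of $B$,
those containing $a$, and $up-vr_1$. The differential maps the corresponding
summands of $R_A\otimes M$ into the three independent subspaces
$$V_B\otimes M,\qquad \langle a,p,r_1,\ldots,r_m\rangle\otimes M,\qquad
\langle u,v\rangle\otimes M.$$
The image of $R_A^{(3)}\otimes M$ lies in the first block. That block is the
complex of $B$, which gives the assertions on $\Tor^B$.

On the second block $\partial$ is the map ${\bf w}\mapsto(\Phi{\bf w},-\alpha{\bf
w})$ from $M^{m+1}$ to $M\oplus M^{m+1}$. Its kernel is $\ker(\alpha|_K)$. The
$1$-chain $(0,{\bf w})$ is a cycle exactly when ${\bf w}\in K$, and a boundary
exactly when ${\bf w}\in\alpha K$. On the third block $\partial$ is the map
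$w\mapsto(pw,-r_1w)$. \QED

\paragraph*{Proof of Theorem (1.5)}

\paragraph*{Claim 1} {\it $A$ is left graded coherent.}

Let $M$ be a finitely presented graded module, so that $\Tor_1^A(k,M)$ is finite
dimensional. By Lemma (1.6), (C1) and (1.1)(2), the space $\Tor_2^B(k,M)$ is
finite dimensional. The lemma also shows that $K/\alpha K$ is finite dimensional.
Since $K$ is graded and bounded below, it is finitely generated over $k[\alpha]$.
Hence $\ker(\alpha|_K)$ is finite dimensional.

The module $K$ is also finitely generated over $k[\alpha^m]$. On the coordinate
$w_0$ the operator $\alpha$ acts as $c$, and on the coordinate $w_1$ the operator
$\alpha^m$ acts as $e$. So there is a finite dimensional graded $U\subseteq M$
such that $w_0\in k[c]U$ and $w_1\in k[e]U$ for all $(w_0,\ldots,w_m)\in K$. If
$pw=r_1w=0$, then $(w,0,\ldots,0)$ and $(0,w,0,\ldots,0)$ belong to $K$. Thus the
last summand in Lemma (1.6) lies in $k[c]U\cap k[e]U$, which is finite dimensional
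by (C2). The claim follows from (1.1)(1).

\paragraph*{Claim 2} {\it $A$ is not left coherent.}

Take $I$ as in (C3) and put $M=A/(AI+Ap+Ar_1)$. This module is finitely presented.
Let $w$ be the class of $1$. The retraction $A\to B$ shows that $Bw\cong B/I$. For
all $n$ we have
$$pc^nw=a^npw=0,\qquad r_1e^nw=a^{mn}r_1w=0.$$
So $p$ and $r_1$ both kill the infinite dimensional space $k[c]w\cap k[e]w$. By
Lemma (1.6), $\Tor_2^A(k,M)$ is infinite dimensional. Now apply (1.1)(3).

\paragraph*{Claim 3} {\it If $B$ is right graded coherent, so is $A$.}

Let $M$ be a finitely presented graded right $A$-module. No word occurring in a
relation ends in $a$, $u$ or $v$. Therefore
$$Z=\{(w,w',w'')\in M^3\mid wa+w'u+w''v=0\}$$
embeds in $\Tor_1^A(M,k)$ and is finite dimensional. Consider a homogeneous
$2$-chain whose coefficients at the new relations, in the order of (1.3), are
$w_0,w_1,\ldots,w_m,w'$. The components of its boundary at $p$, at $r_1$, and at
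$r_i$ for $i>1$ are
$$w_0a+w'u,\qquad w_1a-w'v,\qquad w_ia.$$
If these vanish and the degree is large, then all $w_i$ and $w'$ vanish, since $Z$
is zero in large degrees.

Thus in large degrees a $2$-chain with boundary in $M\otimes V_B$ lies in
$M\otimes R_B$. It follows that in large degrees $\Tor_1^B(M,k)$ embeds in
$\Tor_1^A(M,k)$, and $\Tor_2^A(M,k)=\Tor_2^B(M,k)$. All these spaces are bounded
below and finite dimensional in each degree. So $\Tor_1^B(M,k)$ is finite
dimensional, and the right hand versions of (1.1)(2) and (1.1)(1) prove the claim.
\QED

\medskip
We record two observations for the verification of (C2).

\paragraph*{Lemma (1.7)} {\it Let $N$ be as in {\rm(1.4)}.
\begin{enumerate}
\item[\rm(1)] Let $N'$ be a graded subspace stable under $c$ and $e$. If $N'$ and
$N/N'$ are separated, so is $N$.
\item[\rm(2)] If $N$ is not separated, there is a finite dimensional graded
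subspace $U$ with the following property. For infinitely many $n$ there are
homogeneous $w,w'\in U$ such that $c^nw=e^{\lfloor n/m\rfloor}w'\neq0$.
\end{enumerate}}

\paragraph*{Proof} (1) The spaces $N'\cap k[c]U$ and $N'\cap k[e]U$ are finitely
generated over $k[c]$ and $k[e]$ respectively. So $k[c]U\cap k[e]U$ has finite
dimensional intersection with $N'$. Its image in $N/N'$ is also finite dimensional.

(2) Let $k[c]U_0\cap k[e]U_0$ be infinite dimensional, with $U_0$ in degrees at
most $d$. The intersection is nonzero in degree $d+n$ for infinitely many $n$. Take
for $U$ the part of $k[c]U_0+k[e]U_0$ in degrees $d,\ldots,d+m-1$. \QED

\section*{Section 2}

\paragraph*{(2.1)} In this section $k$ is arbitrary. Let $B$ have generators
$y,c,e,f,g,h$ of degree one and relations
\begin{gather*}
yc=cy,\qquad ye=ey,\qquad yf=fy,\qquad ce=fy,\qquad cf=ec,\\
ge=y^2,\qquad gf=0,\qquad he=0,\qquad hf=y^2.
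\end{gather*}
For the order $h>g>y>c>e>f$ the leading words are the left hand sides. The only
overlaps are $yce$ and $ycf$. Both reductions of the first give $fy^2$, and both
reductions of the second give $ecy$. So $B$ is a PBW algebra with
$\dim R_B^{(3)}=2$ and $R_B^{(4)}=0$. Note that
$$c^{2i}e=e(cy)^i\qquad(i\geq0).\leqno{(*)}$$
Let $A$ be the algebra of (1.3) for $m=1$ and $\ell_1=e$.

\paragraph*{Theorem (2.2)} {\it Over every field, $A$ is a Koszul algebra of global
dimension three which is left graded coherent and is not left coherent.}

\medskip
We first prove (C1). Let $C=k[c,y]$. For a graded $C$-module $X$, let $E(X)$ be
$X\oplus X$ with degrees raised by one and with the action
$$y(w,w')=(yw,yw'),\qquad c(w,w')=(cw',yw).$$
The functor $E$ is exact. Put $\Theta(w,w')=ew+fw'$ and $H(w)=(gw,hw)$. The
relations say that a graded $B$-module is the same thing as a graded $C$-module $X$
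together with a $C$-linear map $\Theta:E(X)\to X$ of degree zero and a $k$-linear
map $H:X\to E(X)$ of degree two, such that $H\Theta=y^2$.

\paragraph*{Proposition (2.3)} {\it Let $M$ be a finitely presented graded
$B$-module. Then $\ker\Theta$ and the socle of the $C$-module $M/\im\Theta$ are
finite dimensional.}

\paragraph*{Proof} We exhibit $M$ as a direct summand of a module $X$ for which the
assertion is clear. Choose $d$ so that $M$ has generators and relations in degrees
at most $d$. Let $X^0=CM_{\leq d}$. Let $D\subseteq E(X^0)$ be the $C$-submodule
generated by the elements of degree at most $d$. Both are finitely generated over
$C$, and $\Theta(D)\subseteq X^0$. The module $K_0=\ker(\Theta|_D)$ is finitely
generated. It is killed by $y^2$ since $H\Theta=y^2$, and hence by $c^4$, because
$c^4(w,w')=(c^2y^2w,c^2y^2w')$. So $K_0$ is finite dimensional.

Put $D^0=D$ and define inductively
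$$X^{i+1}=\bigl(X^i\oplus E(X^i)\bigr)\big/\{(\Theta s,-s)\mid s\in D^i\},
\qquad D^{i+1}=E(X^i).$$
Here $\Theta:D^{i+1}\to X^{i+1}$ is the natural map. Then $X^i$ embeds in $X^{i+1}$,
and the new $\Theta$ extends the old one with the same kernel and the same cokernel.
On the union $X'=\bigcup X^i$ the map $\Theta:E(X')\to X'$ therefore has kernel
$K_0$ and cokernel $X^0/\Theta(D)$. There is a natural map $\pi:X'\to M$ commuting
with $C$ and $\Theta$. It is bijective in degrees at most $d$, because nothing is
added to $X^0$ in those degrees.

For a graded vector space $W$ put $F(W)=\bigoplus_{j\geq0}E^j(C\otimes W)$, and let
$\Theta$ be the inclusion of the summands with $j\geq1$. It is injective with
cokernel $C\otimes W$. Every graded linear map $W\to M$ extends uniquely to a map
$F(W)\to M$ commuting with $C$ and $\Theta$.

We take $X=X'\oplus F(W)$, where $W$ lies in degrees greater than $d$ and is chosen
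inductively, together with $g$, $h$ and $\pi$. On $X_n=M_n$ with $n<d$, let $g$ and
$h$ act as in $M$. For $n\geq d$ the space $X_n$ depends only on $W_{\leq n}$. Choose
a complement $Y_n$ of $\im\Theta$ in $X_n$. Put $W_{n+1}=Y_n\oplus Y_n$, and let $g$
and $h$ act on $Y_n$ as the two inclusions into $W_{n+1}$. On $\im\Theta$ define
$H(\Theta s)=y^2s$, which is unambiguous since $y^2K_0=0$. Extend $\pi$ to $W_{n+1}$
by $\pi(gw)=g\pi(w)$ and $\pi(hw)=h\pi(w)$ for $w\in Y_n$.

Now $X$ is a graded $B$-module and $\pi:X\to M$ is $B$-linear and bijective in
degrees at most $d$. By the choice of $d$, its inverse in those degrees extends to a
$B$-linear map $M\to X$, and this map splits $\pi$. On $X$ the kernel of $\Theta$ is
$K_0$, and the cokernel is $X^0/\Theta(D)\oplus(C\otimes W)$. The first summand is
finitely generated and the second has zero socle. \QED

\paragraph*{Proposition (2.4)} {\it $B$ is left graded coherent.}

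\paragraph*{Proof} Let $M$ be a finitely presented graded module. We show that
$\Tor_2^B(k,M)$ vanishes in large degrees. In the free algebra put
\begin{gather*}
\rho=yc-cy,\qquad\rho_e=ye-ey,\qquad\rho_f=yf-fy,\\
\sigma_e=ce-fy,\qquad\sigma_f=cf-ec.
\end{gather*}
The elements
\begin{align*}
\tau_e&=\rho e+\sigma_ey-\rho_fy=y\sigma_e-c\rho_e,\\
\tau_f&=\rho f+\sigma_fy-\rho_ec=y\sigma_f-c\rho_f+e\rho
\end{align*}
belong to $R_B^{(3)}$. The coefficient of $\rho$ in
$\partial(\tau_e\otimes w+\tau_f\otimes w')$ is $\Theta(w,w')$.

Take a homogeneous $2$-cycle of large degree. The components of its boundary at $g$
and $h$ show that its coefficients at the two relations containing $g$ form an element
of $\ker\Theta$, and likewise for $h$. By Proposition (2.3) these coefficients vanish.
Let $w_0$ be its coefficient at $\rho$. Let $s$ and $s'$ be its pairs of coefficients at
$(\rho_e,\rho_f)$ and $(\sigma_e,\sigma_f)$. The components at $y$ and $c$ give
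$$cw_0+\Theta s=0,\qquad -yw_0+\Theta s'=0.$$
So the class of $w_0$ lies in the socle of $M/\im\Theta$, and Proposition (2.3) gives
$w_0\in\im\Theta$. After subtracting a boundary we may assume $w_0=0$. Then
$\Theta s=\Theta s'=0$, and so $s=s'=0$. \QED

\medskip
Condition (C2) will come from the following fact of linear algebra.

\paragraph*{Proposition (2.5)} {\it Let $c$ and $e$ be operators on a vector space $P$.
Suppose that $c$ is invertible, that $c^2e=ec$, and that $ew+cew'=0$ implies $w=w'=0$.
Then $c^nU\cap e^nU=0$ for every finite dimensional subspace $U$ and all large $n$.}

\paragraph*{Proof} We have $c^{2^ji}e^j=e^jc^i$ for all $i\in\Z$ and $j\geq0$. Hence
$P(j,i)=c^ie^jP$ depends only on $i$ modulo $2^j$. It contains
$$P(j+1,i)=c^ie^j(eP)\quad\mbox{and}\quad P(j+1,i+2^j)=c^ie^j(ceP),$$
and these two subspaces intersect trivially. By induction on $j$, the sum of the
$P(j,i)$ over $i\in\Z/2^j\Z$ is direct. For a $2$-adic integer $\xi$ put
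$P(\xi)=\bigcap_jP(j,\xi)$. The sum of the $P(\xi)$ is direct, so the set
$\Xi=\{\xi\mid U\cap P(\xi)\neq0\}$ is finite.

The subspaces $\bigoplus_i(U\cap P(j,i))$ of $U$ decrease with $j$ and so become
constant. After that the number of nonzero summands cannot decrease, and it too becomes
constant. Thus there is $j_0$ such that, for $j\geq j_0$, every nonzero $U\cap P(j,i)$
equals $U\cap P(\xi)$ for some $\xi\in\Xi$ with $\xi\equiv i$ modulo $2^j$.

Suppose $c^nw=e^nw'\neq0$ with $w,w'\in U$ and $n\geq j_0$. Then $w\in P(n,-n)$. So
$w\in P(\xi)$ for some $\xi\in\Xi$, and
$$\xi+n=2^n\eta$$
for a $2$-adic integer $\eta$. If $i\in\Z$ and $i\equiv\eta$ modulo $2^j$, then
$$e^nw'=c^nw\in P(n+j,2^ni)=e^nP(j,i).$$
Since $e$ is injective, $w'\in P(\eta)$. Hence $\eta\in\Xi$.

It remains to see that for fixed $\xi$ and $\eta$ the equation $\xi+n=2^n\eta$ has
finitely many solutions $n\geq0$. Two distinct solutions force $\eta$ to be a nonzero
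rational number and $\xi$ to be rational. In that case $|2^n\eta|>|\xi+n|$ for large $n$,
in the usual absolute value. \QED

\paragraph*{Proposition (2.6)} {\it Every graded $B$-module $N$ is separated.}

\paragraph*{Proof} Let $T_1$ consist of the elements killed by a power of $y$, and $T_2$
of those killed by a power of $cy$. By $(*)$ both are stable under $c$ and $e$. By Lemma
(1.7)(1) it suffices to treat $T_1$, $T_2/T_1$ and $N/T_2$.

\paragraph*{Case 1} Let $U\subseteq T_1$ be killed by $y^j$. By $(*)$, $c^{2j}$ kills
$e\,k[e]U$. So in large degrees $k[c]U\cap k[e]U$ lies in the kernel of $c^{2j}$ on
$k[c]U$, which is finite dimensional.

\paragraph*{Case 2} For $U\subseteq T_2/T_1$ the space $k[c]U$ is itself finite
dimensional.

\paragraph*{Case 3} The space $N/T_2$ embeds in the localization $L=N[c^{-1},y^{-1}]$ of
the $C$-module $N$. By $(*)$ the operator $e$ extends to $L$ by
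$$e(c^{-i}y^{-j}w)=c^{-2i}y^{i-j}ew.$$
It still commutes with $y$ and satisfies $(*)$. Suppose $ew+cew'=0$ in $L$. Multiplying by
$c^{2i}y^j$ and using $(*)$, we may assume that $w$ and $w'$ come from $N$ and that the
equation holds in $N$. It then reads $\Theta(w,yw')=0$. Applying $H$ gives $y^2w=y^3w'=0$,
so $w=w'=0$ in $L$.

The central operator $y$ is invertible on $L$, and its powers identify every $L_n$ with
$L_0$. The operators $cy^{-1}$ and $ey^{-1}$ on $P=L_0$ satisfy the hypotheses of
Proposition (2.5). By that proposition and Lemma (1.7)(2), $N/T_2$ is separated. \QED

\paragraph*{Proof of Theorem (2.2)} By (1.3) and (2.1), $A$ is Koszul of global dimension
three. In view of Theorem (1.5) and Propositions (2.4) and (2.6), only (C3) remains. Let
$I=B(y-1)+B(e-c)$ and $w=1+I$. By $(*)$ we have $ec^iw=c^{2i+1}w$. Hence
$$e^nw=c^{2^n-1}w\in k[c]w\cap k[e]w.$$
To see that these vectors are independent, let $B$ act on $k[t]$ by
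$$y=1,\qquad c\varphi=t\varphi,\qquad e\varphi=\varphi(t^2),\qquad f\varphi=t\varphi(t^2),$$
with $g$ and $h$ sending $\varphi_0(t^2)+t\varphi_1(t^2)$ to $\varphi_0$ and $\varphi_1$
respectively. The relations of (2.1) hold and $I$ kills $t$. The resulting map
$B/I\to k[t]$ sends $e^nw$ to $t^{2^n}$. \QED

\paragraph*{Corollary (2.7)} {\it The polynomial ring $A[t]$, with $t$ central of degree
one, is not left graded coherent, although $A$ is.}

\paragraph*{Proof} Suppose it were, and let $a_1,\ldots,a_n\in A$. The relations among
their homogenizations form a finitely generated $A[t]$-module. Every relation
$\sum b_ia_i=0$ is obtained from a homogeneous one by putting $t=1$. So the relations among
the $a_i$ are finitely generated, and $A$ is left coherent. This contradicts Theorem (2.2).
(The argument is a special case of the theorem on Rees rings in [ST].) \QED

\section*{Section 3}

\paragraph*{(3.1)} Assume now that $k$ is not algebraic over a finite field, and choose
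$q\in k^*$ which is not a root of unity. Let $S=k[x,y]$, and let $\sigma$ be the
automorphism with $\sigma(x)=qx$ and $\sigma(y)=y$. Take $B=S[c;\sigma]$. It has generators
$x,y,c$ and relations
$$yx=xy,\qquad cx=qxc,\qquad cy=yc.$$
It is a PBW algebra of global dimension three and a Noetherian domain. Let $A$ be the algebra
of (1.3) for
$$m=3,\qquad\ell_1=x,\quad\ell_2=y,\quad\ell_3=x-y,\qquad e=xy(x-y).$$
Let $\tilde A=A*A^{\op}$ be the free product over $k$ of $A$ and its opposite.

\paragraph*{Theorem (3.2)} {\it The algebra $\tilde A$ is a Koszul domain of global dimension
three. It is left and right graded coherent, and it is neither left nor right coherent.}

\medskip
We begin with (C2).

\paragraph*{Proposition (3.3)} {\it Every graded $B$-module $N$ is separated.}

\paragraph*{Proof} We may assume that $N$ is finitely generated, hence Noetherian. By Lemma
(1.7)(1) it is enough to find a nonzero separated graded submodule in every nonzero such $N$.
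In Cases 2 and 3 we use Lemma (1.7)(2). That is, we fix a finite dimensional graded $U$ in the
submodule, and show that
$$c^nw=e^{n'}w',\qquad w,w'\in U,\quad n'=\lfloor n/3\rfloor,\leqno{(**)}$$
forces both sides to vanish when $n$ is large.

\paragraph*{Case 1} One of $x,y,c$ has a nonzero kernel on $N$. These elements are normal, so
the kernel is a graded submodule. It is killed by $e$ or by $c$, and is therefore separated.
From now on $x$, $y$ and $c$ act injectively.

\paragraph*{Case 2} $N$ has $S$-torsion. The homogeneous elements killed by a nonzero form in
$S$ span a nonzero submodule. In it, $U$ is killed by a form $F$, which we may take prime to
$xy$. The element $(**)$ is killed by $F$ and by $\sigma^n(F)$. Since $q$ is not a root of
unity, these two forms are coprime for large $n$. The ideal they generate then contains a power
of $x$, and so the element is zero.

\paragraph*{Case 3} $N$ is torsion free over $S$. Choose a homogeneous $w_0\neq0$. If the
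$c^iw_0$ are independent over $S$, then $Bw_0$ is free. In $B$ the elements of $k[e]U$ have
bounded degree in $c$, while a nonzero $c^nw$ has degree at least $n$ in $c$. So $Bw_0$ is
separated.

Otherwise $Q\otimes_SBw_0$ has finite dimension $s$ over $Q=k(x,y)$. Choose a basis in which
the coordinates of all elements of $U$ are polynomials, say of degree at most $d$. The operator
$c$ is injective and $\sigma$-semilinear, so $cw=G\sigma(w)$ with $G\in GL_s(Q)$. Then
$$c^nw=G_n\sigma^n(w),\qquad G_n=G\,\sigma(G)\cdots\sigma^{n-1}(G).$$
Let ${\cal O}$ be the localization of $S$ at the prime $(x-y)$. The forms
$\sigma^{-j}(x-y)=q^{-j}x-y$ are pairwise non-proportional. So only finitely many of them divide
a numerator or denominator of $\det G$, or a denominator of an entry of $G$. Hence
$\sigma^j(G)\in GL_s({\cal O})$ for all large $j$. It follows that the entries of $G_n^{-1}$ have
poles along $x-y$ of order at most some $b$ independent of $n$.

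By $(**)$ the coordinates of $\sigma^n(w)=G_n^{-1}e^{n'}w'$ are divisible by $(x-y)^{n'-b}$. They
are polynomials of degree at most $d$, so they vanish once $n'>b+d$. Thus $Bw_0$ is separated.
\QED

\paragraph*{Lemma (3.4)} {\it $\tilde A$ is a domain.}

\paragraph*{Proof} We use a normal form argument of the kind familiar for coproducts [B2]. Give
each generator of $A$ a pair (target, source):
$$x,y,c:(3,3),\qquad p,r_i:(2,3),\qquad a:(2,2),\qquad u,v:(1,2).$$
A generator with the pair $(i,j)$ receives the pair $(j',i')$ in $A^{\op}$. A word has a
{\it break} between two consecutive letters if the source of the first is not the target of the
second. Let $\Lambda(i,j)\subseteq\tilde A$ be the span of the nonempty unbroken words with target
$i$ and source $j$. Each defining relation is a combination of unbroken words with a common target
and source. Hence, for $n>0$, $\tilde A_n$ is the direct sum of the spaces
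$$\Lambda(i_1,j_1)_{n_1}\otimes\cdots\otimes\Lambda(i_s,j_s)_{n_s},\qquad
\textstyle\sum n_t=n,\quad j_t\neq i_{t+1}.\leqno{(\dagger)}$$

\paragraph*{Claim} {\it The product of nonzero homogeneous elements of $\Lambda(i,j)$ and
$\Lambda(j,l)$ is nonzero.}

It suffices to check this in $A$. Its normal words show that
$$\Lambda(3,3)=B_{\geq1},\qquad\Lambda(2,2)=a\,k[a],\qquad\Lambda(1,2)=u\,k[a]\oplus v\,k[a].$$
They also show that $\Lambda(2,3)=W=pB\oplus\bigoplus r_iB$ and $\Lambda(1,3)=uW+vW$ are free right
$B$-modules, and that $uw+vw'=0$ with $w,w'\in W$ only if $(w,w')=(pb,-r_1b)$ for some $b\in B$. The
other $\Lambda(i,j)$ in $A$ are zero.

Since $B$ is a domain, $a$ acts injectively on $W$. The only product left to consider is
$(\lambda u+\mu v)w$ with $0\neq w\in W$ and $(\lambda,\mu)\neq(0,0)$. If it vanishes, then
$\lambda w=pb$ and $\mu w=-r_1b$. This forces $b\neq0$ and $w\in pB\cap r_1B=0$, a contradiction. The
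claim follows.

Now let $\beta,\gamma\in\tilde A$ be nonzero and homogeneous of positive degree. Suppose $\beta$ has a
nonzero component with last source $j$, and $\gamma$ has one with first target $i\neq j$. Their tensor
product is then a nonzero component of $\beta\gamma$ in $(\dagger)$.

Otherwise all these sources and targets equal a single $j$. Different pairs of components then
multiply into different summands of $(\dagger)$. So we may assume that $\beta=\sum\xi\otimes\beta_\xi$
and $\gamma=\sum\gamma_\eta\otimes\eta$, where $\beta_\xi\in\Lambda(i,j)$ and
$\gamma_\eta\in\Lambda(j,l)$ are homogeneous, and $\xi$, $\eta$ run over bases of the remaining tensor
factors. By the claim, $\beta\gamma=\sum\xi\otimes\beta_\xi\gamma_\eta\otimes\eta$ is nonzero. \QED

\paragraph*{Proof of Theorem (3.2)} Condition (C1) holds on both sides because $B$ is Noetherian, and
(C2) is Proposition (3.3). For (C3) let $I=B(y-1)+B(c-x)$ and $w=1+I$. Then $c^nw=q^{n(n-1)/2}x^nw$, so
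$$e^nw=x^n(x-1)^nw\in k[x]w=k[c]w.$$
These vectors are independent. Indeed $B$ acts on $k[x]$ with $y=1$ and $c\varphi=x\varphi(qx)$, and $I$
kills the vector $1$. By Theorem (1.5), both $A$ and $A^{\op}$ are left graded coherent. By Claim 2 in
its proof, there is a finitely presented $A$-module $M$ with $\Tor_2^A(k,M)$ infinite dimensional.

A free product of Koszul algebras is Koszul [PP, Chapter 3]. In positive homological degrees the complex
(1.2) for $\tilde A$ is the direct sum of those for $A$ and $A^{\op}$. So $\tilde A$ has global dimension
three, and for every $\tilde A$-module $N$ we have
\begin{align*}
\Tor_2^{\tilde A}(k,N)&=\Tor_2^A(k,N)\oplus\Tor_2^{A^{\op}}(k,N),\\
\Tor_1^{\tilde A}(k,N)&\supseteq\Tor_1^A(k,N)\oplus\Tor_1^{A^{\op}}(k,N).
\end{align*}
By (1.1)(2) and (1.1)(1), $\tilde A$ is left graded coherent.

The module $N=\tilde A\otimes_AM$ is finitely presented. Since $A$ is a retract of $\tilde A$, the
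$A$-module $M$ is a direct summand of $N$. So $\Tor_2^{\tilde A}(k,N)$ is infinite dimensional, and
$\tilde A$ is not left coherent. The right hand statements follow from $\tilde A\cong\tilde A^{\op}$, and
$\tilde A$ is a domain by Lemma (3.4). \QED

\paragraph*{(3.5) Remark} Over algebraic extensions of finite fields we have only the one-sided example of
Theorem (2.2), which is not a domain. Connected graded algebras of global dimension one are free, and hence
coherent. We do not know whether graded coherence implies coherence in global dimension two. Our results do
not decide whether the particular idealizer studied in [ST] is coherent.

\begin{center}
{\bf REFERENCES}
\end{center}

\begin{enumerate}
\item[{[B1]}] Bergman, G.M. The diamond lemma for ring theory, Adv. Math. 29 (1978), 178-218.
\item[{[B2]}] Bergman, G.M. Modules over coproducts of rings, Trans. Amer. Math. Soc. 200 (1974), 1-32.
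\item[{[G]}] Goetz, P. Graded coherence of certain extensions of graded algebras, arXiv:2001.03123.
\item[{[LL]}] Larsen, N.S. and Li, X. The 2-adic ring $C^*$-algebra of the integers and its representations,
J. Funct. Anal. 262 (2012), 1392-1426.
\item[{[M]}] Minamoto, H. A criterion of graded coherentness of tensor algebras and its application to higher
dimensional Auslander-Reiten theory, arXiv:1210.5437.
\item[{[NS]}] Nagpal, R. and Snowden, A. Gr\"obner coherent rings and modules, arXiv:1606.03429.
\item[{[Pi]}] Piontkovski, D. Coherent algebras and noncommutative projective lines, J. Algebra 319 (2008),
3280-3290.
\item[{[Po]}] Polishchuk, A. Noncommutative proj and coherent algebras, Math. Res. Lett. 12 (2005), 63-74.
\item[{[PP]}] Polishchuk, A. and Positselski, L. Quadratic algebras, University Lecture Series 37, Amer. Math.
Soc. (2005).
\item[{[Pr]}] Priddy, S. Koszul resolutions, Trans. Amer. Math. Soc. 152 (1970), 39-60.
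\item[{[Sm]}] Smith, S.P. The space of Penrose tilings and the non-commutative curve with homogeneous
coordinate ring $k\langle x,y\rangle/(y^2)$, arXiv:1104.3811.
\item[{[So]}] Soublin, J.-P. Anneaux et modules coh\'erents, J. Algebra 15 (1970), 455-472.
\item[{[ST]}] Sierra, S.J. and Timmins, J. On coherence of enveloping algebras of infinite-dimensional Lie
algebras, arXiv:2611.27824.
\item[{[SZ]}] Stafford, J.T. and Zhang, J.J. Examples in non-commutative projective geometry, Math. Proc.
Cambridge Philos. Soc. 116 (1994), 415-433.
\end{enumerate}

\end{document}
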